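\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm{box}}\,}

\begin{document}

\title[Generic multifractality on Heisenberg and Carnot groups]
{A short proof of generic multifractality\\ on Heisenberg and Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Seuret and Vigneron on the
multifractal spectrum of generic functions in the Besov spaces of the Heisenberg group.
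The proof needs no saturating function, no Diophantine approximation and no mass
transference principle. It consists in modifying finitely many wavelet coefficients, of one
generation at a time, along explicit Cantor sets. It covers non-separable Besov spaces and,
thanks to a choice of signs due to Bang, all Carnot groups.
\end{abstract}

\maketitle

\section{Introduction}

The regularity of a function in a Besov space may vary from point to point, and multifractal
analysis measures the sets where each H\"older exponent occurs. Jaffard \cite{J00} computed
the dimensions of these sets for Baire generic functions on $\R^n$. Seuret and Vigneron
\cite{SV} did so on the Heisenberg group $\Hn$ and on Carnot groups. Our purpose is to prove
their theorem by elementary means.

\smallskip
We first fix the setting. The group $\Hn$ is $\R^3$ with the product and the dilations
$$
xy=\big(x_1+y_1,\ x_2+y_2,\ x_3+y_3+2(x_2y_1-x_1y_2)\big),\qquad
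\lambda\circ x=(\lambda x_1,\lambda x_2,\lambda^2x_3).
$$
The coordinates have weights $(w_1,w_2,w_3)=(1,1,2)$, whose sum $Q=4$ is the homogeneous
dimension. Degrees of polynomials are always counted with these weights. Lebesgue measure is
a Haar measure, and we use the left-invariant distance
$$
\delta(x,y)=\|x^{-1}y\|,\qquad \|x\|=\big((x_1^2+x_2^2)^2+x_3^2\big)^{1/4}.
$$

\begin{dfn}
Let $f:\Hn\to\R$ be locally bounded, $x\in\Hn$ and $h>0$. We write $f\in C^h(x)$ if
$f(xy)=P(y)+O(\|y\|^h)$ as $y\to0$, for some polynomial $P$ of degree less than $h$. The
pointwise exponent, the iso-H\"older sets and the spectrum of $f$ are
$$
h_f(x)=\sup\{h: f\in C^h(x)\},\qquad E_f(h)=\{x: h_f(x)=h\},\qquad d_f(h)=\dim_H E_f(h).
$$
Here $\sup\emptyset=0$, $\dim_H$ is the Hausdorff dimension for $\delta$, and
$\dim_H\emptyset=-\infty$.
\end{dfn}

Throughout the article, $0<p,q\le\infty$ and $s>Q/p$ are fixed, and
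$$
\sigma=s-Q/p>0,\qquad m=[s]+1>s.
$$
As in \cite{SV}, the Besov space $B^s_{p,q}(\Hn)$ is defined with Lemari\'e's wavelets, see
\S\ref{sec:besov}. The next two statements contain Theorems 4 and 5 of \cite{SV}. The first
one holds for all functions.

\begin{thm}\label{th:upper}
Let $f\in B^s_{p,q}(\Hn)$. Then $h_f\ge s-Q/p$ everywhere and, if $p<\infty$,
$$
\forall h\ge s-Q/p,\qquad d_f(h)\le\min\big(Q,\ p(h-s+Q/p)\big).
$$
\end{thm}

The second one is the main theorem. A set is called \emph{residual} when it contains a
countable intersection of dense open sets.

\begin{thm}\label{th:generic}
All the functions $f$ of some residual subset of $B^s_{p,q}(\Hn)$ satisfy $E_f(h)=\emptyset$
for $h\notin[s-Q/p,s]$ and, if $p<\infty$,
$$
\forall h\in[s-Q/p,s],\qquad d_f(h)=p(h-s+Q/p).
$$
Moreover, $h_f=s$ almost everywhere for these functions.
\end{thm}

For $p=\infty$, this says that $h_f=s$ everywhere. Both theorems extend to Carnot groups
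(Theorem \ref{th:carnot}).

\medskip
The proof in \cite{SV} is modelled on \cite{J00}. It uses wavelet characterizations of global
and pointwise regularity, a saturating function whose coefficients depend on the arithmetic
of dyadic points, and the mass transference principle \cite{BDV}. In Euclidean space, the
simplest approach known to us is that of Bayart and Heurteaux \cite[Section 2]{BH}. Following
\cite{Bayart}, they replace the sets of well approximable points by an increasing family of
sets of prescribed dimensions. We borrow this idea, and \S\ref{sec:end} is their concluding
argument. They still sum a saturating function and add multiples of it to a dense sequence of
regular functions, in a separable space. For the increasing family they refer to
\cite{Bayart}, where such families are obtained in $\R^n$ by refining Besicovitch's net
measure construction, or from theorems on digit frequencies.

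The present proof is simpler in three respects.
\begin{itemize}
\item No saturating function and no dense sequence are needed. Density follows from a
perturbation of finitely many coefficients of one generation (Proposition \ref{prop:baire}).
Separability therefore plays no role.
\item The increasing family is explicit, and its Hausdorff measures are bounded below by
counting digits (Lemma \ref{lem:cantor}).
\item Pointwise regularity is not characterized. We only need a sufficient condition with
room to spare, which reduces to two geometric series (Lemma \ref{lem:suff}).
\end{itemize}
No result of \cite{SV}, \cite{BH} or \cite{Bayart} is used. Besides textbook facts such as
Taylor's inequality, we only quote the existence of the objects which define the Besov
spaces: Lemari\'e's basis on $\Hn$, and Littlewood--Paley kernels on a Carnot group.

\medskip
Section \ref{sec:def} gathers the definitions and isolates three properties of Besov spaces.
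Section \ref{sec:pointwise} contains two pointwise estimates. Theorems \ref{th:upper} and
\ref{th:generic} are proved in Sections \ref{sec:upper} and \ref{sec:generic}. In Section
\ref{sec:carnot}, we check the three properties on an arbitrary Carnot group.

\section{Definitions and basic facts}\label{sec:def}

\subsection{Balls and dyadic points}\label{sec:balls}

The distance $\delta$ satisfies the triangle inequality \cite{Cygan}. Indeed, with
$\zeta_x=x_1+ix_2$ and $N(x)=|\zeta_x|^2+ix_3$, one has $\|x\|^2=|N(x)|$ and
$N(xy)=N(x)+N(y)+2\zeta_x\overline{\zeta_y}$. We also note that, for each coordinate $l$,
\begin{equation}\label{eq:triang}
|x_l|\le C\|x\|^{w_l}\qquad\text{and}\qquad (xy)_l=x_l+y_l+R_l(x,y),
\end{equation}
where $R_l$ depends only on the coordinates of index less than $l$.

The open ball $\cB(x,r)$ has measure $cr^Q$. Comparing volumes gives:
\begin{equation}\label{eq:pack}
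\text{a ball of radius $Rr$ contains at most $(2R+1)^Q$ points of an $r$-separated set.}
\end{equation}
The set $\cZ=\Z^3$ is $1$-separated. The balls $\cB(k,1)$, $k\in\cZ$, cover $\Hn$, since for
any $x$ one can choose $k$ with $k^{-1}x\in[-\frac12,\frac12]^3$. Applying \eqref{eq:pack} to
dyadic annuli, we get
\begin{equation}\label{eq:sum}
\sup_x\ \sum_{k\in\cZ}\big(1+\delta(k,x)\big)^{-Q-1}<\infty .
\end{equation}
The dyadic points of generation $j$ are the $x_{j,k}=2^{-j}\circ k$, $k\in\cZ$.

\subsection{Hausdorff and box dimensions}\label{sec:dim}

For $\beta\ge0$, $\cH^\beta(E)$ is the limit as $\eta\to0$ of the infimum of $\sum r_i^\beta$
over the countable coverings of $E$ by balls of radii $r_i\le\eta$. Thus $\cH^0$ is the
counting measure, and $\dim_HE=\inf\{\beta:\cH^\beta(E)=0\}$ for $E\ne\emptyset$. Two
standard facts follow at once.
\begin{itemize}
\item[(D1)] If $\beta>0$ and $\sum r_i^\beta<\infty$, the set of points lying in infinitely
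many balls $\cB(y_i,r_i)$ is $\cH^\beta$-null, since every tail of the sequence covers it.
\item[(D2)] If a measure $\mu$ satisfies $\mu(\cB(x,2^{-j}))\le C2^{-j\beta}$ for all $x$ and
$j\ge1$, then $\mu\le C'\cH^\beta$ on Borel sets, by summation over a covering.
\end{itemize}
For a non-empty bounded set $K$, we put
$$
S_j(K)=\{k\in\cZ:\ \cB(x_{j,k},2^{-j})\cap K\ne\emptyset\},\qquad
\dimB K=\limsup_{j\to\infty}\frac{\log_2\#S_j(K)}{j}.
$$
The balls indexed by $S_j(K)$ cover $K$, and $\#S_j(K)=O(2^{jQ})$ by \eqref{eq:pack}. Hence
$\dimB K\le Q$, and all sets have Hausdorff dimension at most $Q$.

\subsection{Taylor formula}\label{sec:taylor}

The horizontal vector fields $X=\partial_1+2x_2\partial_3$ and $Y=\partial_2-2x_1\partial_3$
are left-invariant and homogeneous of degree one. We write $\nabla^\alpha$ for a product of
$|\alpha|$ of them, and $C^n$ for the space of functions $g$ such that $\nabla^\alpha g$ is
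continuous whenever $|\alpha|\le n$. Left translations and dilations preserve the degree of
polynomials.

The Taylor polynomial $T_ng$ of $g\in C^{n+1}$ at the origin has degree at most $n$, and its
coefficients are fixed linear combinations of the $\nabla^\alpha g(0)$, $|\alpha|\le n$. By
\cite[Corollary 1.44]{FS}, there are constants $C_n$ and $b_n$ such that
\begin{equation}\label{eq:taylor}
|g(y)-T_ng(y)|\le C_n\|y\|^{n+1}
\sup\big\{|\nabla^\alpha g(z)|:\ |\alpha|=n+1,\ \|z\|\le b_n\|y\|\big\}.
\end{equation}

\subsection{Wavelets and Besov spaces}\label{sec:besov}

A family of functions $\Phi\in C^m$ is called \emph{localized} if, for every $N$,
$$
|\nabla^\alpha\Phi(y)|\le C_N(1+\|y\|)^{-N}\qquad(|\alpha|\le m),
$$
with the same $C_N$ for the whole family. Lemari\'e \cite{Lemarie} constructed localized real
functions $\Psi^1,\dots,\Psi^{15}$, orthogonal to the polynomials of degree less than $m$,
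with the following property. If $\Psi^\ep_{j,k}(x)=\Psi^\ep(k^{-1}(2^j\circ x))$, then the
$2^{jQ/2}\Psi^\ep_{j,k}$ ($j\in\Z$, $k\in\cZ$) form an orthonormal basis of $L^2(\Hn)$. The
wavelet coefficients of $f$ are
\begin{equation}\label{eq:coef}
d^\ep_{j,k}(f)=2^{jQ}\int f\,\Psi^\ep_{j,k}
=\int f\big(x_{j,k}(2^{-j}\circ y)\big)\Psi^\ep(y)\,dy .
\end{equation}
When $\ep=1$, we drop the superscript and write $\Psi$, $\Psi_{j,k}$ and $d_{j,k}$.

\begin{dfn}
The space $B=B^s_{p,q}(\Hn)$ is the set of continuous functions $f$ such that
$$
\|f\|_B=\|f\|_\infty+\|(a_j)_{j\ge1}\|_{\ell^q}<\infty,\qquad\text{where}\quad
a_j=2^{j\sigma}\big\|(d^\ep_{j,k}(f))_{\ep,k}\big\|_{\ell^p}.
$$
\end{dfn}

It is a Banach space (quasi-Banach if $\min(p,q)<1$). We shall only use the following
properties of $B$.

\begin{prop}\label{prop:P}\leavevmode
\begin{itemize}
\item[(P1)] Every $f\in B$ can be written
$$
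f=f^\flat+\sum_{j\ge1}f_j,\qquad
f_j(x)=\sum_{k\in\cZ}c_{j,k}\,\Phi^{j,k}\big(k^{-1}(2^j\circ x)\big),
$$
where $f^\flat\in C^m$, the family $(\Phi^{j,k})$ is localized, and
$\|(c_{j,k})_k\|_{\ell^p}=O(2^{-j\sigma})$.
\item[(P2)] The elements of $B$ have at most polynomial growth, and the linear forms
$d_{j,k}$ are continuous on $B$.
\item[(P3)] There is a constant $C$ such that, for all $f\in B$, $j\ge1$, $A>0$ and every
finite non-empty $S\subset\cZ$, some $g\in B$ satisfies
$$
\|g\|_B\le CA\,2^{j\sigma}(\#S)^{1/p}\qquad\text{and}\qquad
|d_{j,k}(f+g)|\ge A\quad\text{for all }k\in S.
$$
\end{itemize}
\end{prop}

\begin{proof}
(P2) is clear. For (P3), take $g=A\sum_{k\in S}\eta_k\Psi_{j,k}$, where $\eta_k=\pm1$ and
$\eta_kd_{j,k}(f)\ge0$. Its non-zero coefficients are the $A\eta_k$, and $\|g\|_\infty\le CA$
by \eqref{eq:sum}.

For (P1), write $\Delta_ju=\sum_{\ep,k}d^\ep_{j,k}(u)\Psi^\ep_{j,k}$ and take, with $0/0=0$,
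$$
f_j=\Delta_jf,\qquad c_{j,k}=\max_\ep|d^\ep_{j,k}(f)|,\qquad
\Phi^{j,k}=\sum_\ep\frac{d^\ep_{j,k}(f)}{c_{j,k}}\,\Psi^\ep .
$$
By \eqref{eq:sum}, $\|f_j\|_\infty=O(2^{-j\sigma})$, so $f^\flat=f-\sum_{j\ge1}f_j$ is
continuous. It remains to see that $f^\flat$ is $C^m$ on each ball $\cB(0,R)$. Localization,
the triangle inequality and \eqref{eq:sum} give, for $j\in\Z$, $|\alpha|\le m$ and every $N$,
$$
|\nabla^\alpha\Delta_ju(x)|\le C_N2^{j(Q+|\alpha|)}
\int\frac{|u(y)|\,dy}{(1+2^j\delta(x,y))^{N}}\,.
$$
Let $u=f\mathbf 1_{\cB(0,R+1)}$. Since $u=\sum_{j\in\Z}\Delta_ju$ in $L^2$, we have
$f^\flat=\sum_{j\le0}\Delta_ju-\sum_{j\ge1}\Delta_j(f-u)$ almost everywhere on $\cB(0,R)$. On
this ball, the terms of the two series and their derivatives up to order $m$ are respectively
$O(2^{jQ})$ and $O(2^{j(Q+m-N)})$, for all large $N$. So both series converge in $C^m$.
\end{proof}

\begin{rk}
This proof only requires $f$ to be continuous with at most polynomial growth. Proposition
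\ref{prop:P}, and hence both theorems, also hold for the homogeneous space of such functions,
defined by the seminorm $\|(a_j)_{j\in\Z}\|_{\ell^q}$.
\end{rk}

\section{Pointwise H\"older estimates}\label{sec:pointwise}

The two lemmas below are the easy cases of the two-microlocal criteria of Bony and Jaffard;
see \cite{J91} for $\R^n$ and \cite[Theorem 2]{SV} for $\Hn$. In both of them $f\in B$ and
$x\in\Hn$ are fixed, and the constants may depend on $f$ and $x$.

\subsection{From regularity to coefficients}

\begin{lemma}\label{lem:nec}
If $0<h<\min(h_f(x),m)$, then $d_{j,k}(f)=o(2^{-jh})$ as $j\to\infty$, uniformly over the $k$
such that $\delta(x,x_{j,k})<2^{-j}$.
\end{lemma}

\begin{proof}
We have $f(xy)=P(y)+O(\|y\|^{h'})$ near $y=0$, for some $h'>h$. After discarding the monomials
of degree at least $m$ and replacing $h'$ by $\min(h',m)$, we may assume $\deg P<m$. By
polynomial growth, there is $N$ such that $|f(xy)-P(y)|\le C\|y\|^{h'}(1+\|y\|)^N$ for all
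$y$. Write $x_{j,k}=x(2^{-j}\circ z)$ with $\|z\|<1$. As $\Psi$ is orthogonal to the
polynomial $y\mapsto P(2^{-j}\circ(zy))$, we may subtract the latter in \eqref{eq:coef}. Hence
\[
|d_{j,k}(f)|\le C2^{-jh'}\int(2+\|y\|)^{h'+N}|\Psi(y)|\,dy=O(2^{-jh'}).\qedhere
\]
\end{proof}

\subsection{From coefficients to regularity}

\begin{lemma}\label{lem:suff}
Let $0\le t<h<m$ with $h\notin\Z$. If the coefficients in {\rm(P1)} satisfy
\begin{equation}\label{eq:micro}
\forall j\ge1,\ \forall k\in\cZ,\qquad
|c_{j,k}|\le C2^{-jh}\big(1+2^j\delta(x,x_{j,k})\big)^t,
\end{equation}
then $f\in C^h(x)$.
\end{lemma}

\begin{proof}
We look at $f_j$ at its own scale. With $z_k=k^{-1}(2^j\circ x)$, let
$$
g_j(y)=f_j\big(x(2^{-j}\circ y)\big)=\sum_kc_{j,k}\Phi^{j,k}(z_ky).
$$
We have $1+2^j\delta(x,x_{j,k})=1+\|z_k\|\le(1+\|z_ky\|)(1+\|y\|)$. So \eqref{eq:micro},
localization and \eqref{eq:sum} yield
$$
|\nabla^\alpha g_j(y)|\le C2^{-jh}(1+\|y\|)^t\qquad(|\alpha|\le m).
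$$
Let $n=[h]$ and $\tau=\max(t,n)$, so that $\tau<h<n+1\le m$. The coefficients of $T_ng_j$ are
$O(2^{-jh})$. Using \eqref{eq:taylor} when $\|y\|\le1$, and bounding the two terms separately
otherwise, we get
$$
|g_j(y)-T_ng_j(y)|\le C2^{-jh}\min\big(\|y\|^{n+1},\|y\|^\tau\big).
$$
Since $n<h$, the series $P(y)=\sum_{j\ge1}(T_ng_j)(2^j\circ y)$ converges to a polynomial of
degree at most $n$. For $r=\|y\|$,
$$
\Big|\sum_{j\ge1}f_j(xy)-P(y)\Big|\le
Cr^h\Big(\sum_{2^jr\le1}(2^jr)^{n+1-h}+\sum_{2^jr>1}(2^jr)^{\tau-h}\Big)\le C'r^h.
$$
Thus $f-f^\flat\in C^h(x)$. Finally, $f^\flat\in C^h(x)$ by \eqref{eq:taylor}.
\end{proof}

\section{Upper bound for the spectrum: Theorem \ref{th:upper}}\label{sec:upper}

We attach one ball to each coefficient, outside of which \eqref{eq:micro} holds. Coverings of
this kind go back to Jaffard \cite{J97}.

\begin{prop}\label{prop:upper}
For every $f\in B$ and $\beta\in[0,Q]$, the set $\{x: h_f(x)<\sigma+\beta/p\}$ is
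$\cH^\beta$-null.
\end{prop}

\begin{proof}
Let $t=\beta/p$ and fix a non-integer $h\in(t,t+\sigma)$. Note that $h<s<m$. It suffices to
prove that $f\in C^h(x)$ for $\cH^\beta$-almost every $x$, and then to let $h$ increase to
$t+\sigma$ along a sequence.

If $t=0$, then \eqref{eq:micro} holds at every point by (P1), and Lemma \ref{lem:suff}
applies. If $t>0$, define $r_{j,k}\ge0$ by $|c_{j,k}|=2^{-jh}(2^jr_{j,k})^t$. By (P1),
$$
\sum_{j,k}r_{j,k}^\beta=\sum_{j\ge1}2^{jp(h-t)}\sum_k|c_{j,k}|^p
\le C\sum_{j\ge1}2^{-jp(t+\sigma-h)}<\infty .
$$
By (D1), $\cH^\beta$-almost every $x$ satisfies $r_{j,k}\le\delta(x,x_{j,k})$ for all but
finitely many $(j,k)$. At such a point, \eqref{eq:micro} holds for some $C$, and Lemma
\ref{lem:suff} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
The case $\beta=0$ says that $h_f\ge\sigma$ everywhere. If $\sigma\le h<s$, then
$\cH^\beta(E_f(h))=0$ for all $\beta\in(p(h-\sigma),Q]$, so $d_f(h)\le p(h-\sigma)$. If
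$h\ge s$, the claim is just $d_f(h)\le Q$.
\end{proof}

\section{The spectrum of generic functions: Theorem \ref{th:generic}}\label{sec:generic}

We show in \S\ref{sec:baire} that generic functions are irregular on any given set of small
box dimension. Suitable sets are built in \S\ref{sec:cantor}, and the proof ends in
\S\ref{sec:end}.

\subsection{Generic irregularity on a given set}\label{sec:baire}

\begin{prop}\label{prop:baire}
Let $K$ be a non-empty bounded set with $\dimB K\le\beta\le Q$. The functions $f$ such that
$h_f\le\sigma+\beta/p$ everywhere on $K$ form a residual subset of $B$.
\end{prop}

\begin{proof}
Fix $h\in(\sigma+\beta/p,m)$. As $S_j(K)$ is finite, the set
$$
U_j=\big\{f\in B:\ |d_{j,k}(f)|>2^{-jh}\ \text{ for all }k\in S_j(K)\big\}
$$
is open, by (P2). By (P3) with $A=2^{1-jh}$, any $f\in B$ can be moved into $U_j$ by adding a
function of norm at most $C2^{j(\sigma-h)}(\#S_j(K))^{1/p}$, and this tends to $0$ as
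$j\to\infty$. Hence $\bigcup_{j\ge J}U_j$ is dense for every $J$, and the functions lying in
infinitely many $U_j$ form a residual set. For each $j$, every $x\in K$ satisfies
$\delta(x,x_{j,k})<2^{-j}$ for some $k\in S_j(K)$. So Lemma \ref{lem:nec} forces $h_f\le h$ on
$K$ for these functions. Now let $h$ decrease to $\sigma+\beta/p$ along a sequence.
\end{proof}

\subsection{An increasing family of Cantor sets}\label{sec:cantor}

We use the digit expansions which underlie Strichartz's self-similar tiles \cite{Strichartz},
together with the classical device of setting prescribed digits to zero.

\begin{lemma}\label{lem:cantor}
There is an increasing family $(K_\beta)_{0\le\beta\le Q}$ of compact sets such that
$\dimB K_\beta\le\beta$ and $\cH^\beta(K_\beta)>0$ for every $\beta$.
\end{lemma}

\begin{proof}
\emph{Digits.} The set $D=\prod_l\{0,\dots,2^{w_l}-1\}\subset\Hn$ has $2^Q$ elements. For a
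sequence $\omega=(\omega_i)_{i\ge1}$ in $D$, let
$$
\pi_j(\omega)=(2^{-1}\circ\omega_1)(2^{-2}\circ\omega_2)\cdots(2^{-j}\circ\omega_j).
$$
Since $\delta(\pi_{j-1}(\omega),\pi_j(\omega))=2^{-j}\|\omega_j\|$, these maps converge
uniformly to a continuous map $\pi$, and
\begin{equation}\label{eq:tail}
\delta(\pi_j(\omega),\pi(\omega))\le C2^{-j}.
\end{equation}
Different words of length $j$ give $c2^{-j}$-separated points, with $c>0$ fixed. To see this,
let $u=\pi_j(\omega)$ and $v=\pi_j(\omega')$, and let $l$ be the first coordinate such that
$\omega_{i,l}\ne\omega'_{i,l}$ for some $i\le j$. By \eqref{eq:triang}, the partial products
defining $u$ and $v$ agree in all coordinates of index less than $l$. The terms $R_l$
therefore cancel, and
$$
(u^{-1}v)_l=(u^{-1}v)_l-(u^{-1}u)_l=v_l-u_l
=\sum_{i\le j}2^{-iw_l}(\omega'_{i,l}-\omega_{i,l}).
$$
This is a non-zero multiple of $2^{-jw_l}$, by uniqueness of finite expansions in base
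$2^{w_l}$. Hence $\delta(u,v)\ge c2^{-j}$.

\smallskip
\emph{The sets.} Let $\theta=\beta/Q$. Cut the positive integers into consecutive blocks of
lengths $1,2,3,\dots$, and call \emph{free} the first $\lceil\theta n\rceil$ elements of the
block of length $n$. The number $\nu(j)$ of free integers in $[1,j]$ satisfies
\begin{equation}\label{eq:free}
\theta j\le\nu(j)\le\theta j+O(\sqrt j).
\end{equation}
Indeed, each of the $O(\sqrt j)$ complete blocks contributes between $0$ and $1$ to
$\nu(j)-\theta j$, and the incomplete one between $0$ and its length, which is $O(\sqrt j)$.
Set
$$
K_\beta=\{\pi(\omega):\ \omega_i=0\text{ whenever $i$ is not free}\}.
$$
These compact sets increase with $\beta$, because the set of free integers does.

\smallskip
\emph{Their size.} By \eqref{eq:tail}, $K_\beta$ is covered by $2^{Q\nu(j)}$ balls of radius
$O(2^{-j})$. So $\#S_j(K_\beta)\le C2^{Q\nu(j)}$ by \eqref{eq:pack}, and
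$\dimB K_\beta\le\beta$ by \eqref{eq:free}. Next, draw the free digits independently and
uniformly in $D$, set the others to $0$, and let $\mu$ be the law of $\pi(\omega)$. By
\eqref{eq:tail}, separation and \eqref{eq:pack}, the condition $\pi(\omega)\in\cB(x,2^{-j})$
leaves a bounded number of possibilities for $(\omega_1,\dots,\omega_j)$. Each has probability
at most $2^{-Q\nu(j)}\le2^{-j\beta}$. As $\mu(K_\beta)=1$, (D2) gives $\cH^\beta(K_\beta)>0$.
\end{proof}

\subsection{The residual set}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Apply Proposition \ref{prop:baire} to the sets $K_\beta$ with $\beta$ rational, and to the
balls $\cB(0,n)$, $n\ge1$, with $\beta=Q$. Let $f$ belong to the intersection of these
countably many residual sets. Then $h_f\le s$ everywhere. By Proposition \ref{prop:upper},
$h_f\ge\sigma$ everywhere, and $h_f=s$ outside an $\cH^Q$-null set, which is Lebesgue-null.

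Now let $p<\infty$, $h\in[\sigma,s]$ and $\beta=p(h-\sigma)$. For every rational
$\beta'\in[\beta,Q]$ we have $K_\beta\subset K_{\beta'}$, so $h_f\le\sigma+\beta'/p$ on
$K_\beta$. Hence $h_f\le h$ on $K_\beta$. On the other hand, $h_f\ge h$ holds
$\cH^\beta$-almost everywhere, by Proposition \ref{prop:upper}. Therefore
$$
\cH^\beta(E_f(h))\ge\cH^\beta(K_\beta)>0 .
$$
Thus $d_f(h)\ge\beta$, and Theorem \ref{th:upper} gives equality.
\end{proof}

\section{Extension to Carnot groups}\label{sec:carnot}

\subsection{Geometry}

Let $G$ be a connected and simply connected Lie group whose Lie algebra is stratified:
$\mathfrak g=\mathfrak n_1\oplus\dots\oplus\mathfrak n_r$ with
$[\mathfrak n_1,\mathfrak n_i]=\mathfrak n_{i+1}$ and $\mathfrak n_{r+1}=0$. We use exponential
coordinates in a basis $(X_l)$ such that $X_l\in\mathfrak n_{w_l}$ and $w_1\le w_2\le\cdots$.
The dilations are $(\lambda\circ x)_l=\lambda^{w_l}x_l$, the horizontal fields are the $X_l$
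of weight one, and $Q=\sum w_l$.

We take for $\delta$ the Carnot--Carath\'eodory distance, and $\|x\|=\delta(0,x)$. It is
equivalent to every homogeneous gauge, so this choice affects neither exponents nor
dimensions. We take for $\cZ$ any maximal $1$-separated subset of $G$; it need not be a
subgroup. The balls $\cB(k,1)$ cover $G$ by maximality, \eqref{eq:triang} follows from
homogeneity and the Baker--Campbell--Hausdorff formula, and \eqref{eq:taylor} is stated in
\cite{FS} for all such groups. So the facts of \S\S\ref{sec:balls}--\ref{sec:taylor} hold on
$G$.

\subsection{Besov spaces}

We use the Littlewood--Paley definition \cite{FMV,FM}. Let $\cL=-\sum_{w_l=1}X_l^2$. By
Hulanicki's theorem \cite{Hulanicki}, if $\chi\in C_c^\infty(\R)$ is real, then
$\chi(\cL)f(x)=\int f(z)\kappa(z^{-1}x)\,dz$ for a real Schwartz function $\kappa$. If $\chi$
vanishes near $0$, then $\kappa$ is orthogonal to all polynomials, being the image of a
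Schwartz function by $\cL^N$ for every $N$.

Fix such a $\chi$, supported in $[1/4,4]$, with $\sum_{j\in\Z}\chi(4^{-j}\lambda)^2=1$ for
$\lambda>0$, and let $\Psi\ne0$ be the kernel of $\chi(\cL)$. Define $\Psi_{j,k}$ and
$d_{j,k}$ from $\Psi$ as in \S\ref{sec:besov}. From now on $\Delta_j=\chi(4^{-j}\cL)$, whose
kernel is $2^{jQ}\Psi(2^j\circ x)$. Let $\chi_0\in C_c^\infty(\R)$ be real and equal to
$1-\sum_{j\ge1}\chi(4^{-j}\lambda)^2$ for $\lambda\ge0$. Every tempered distribution satisfies
\begin{equation}\label{eq:LP}
f=\chi_0(\cL)f+\sum_{j\ge1}\Delta_j^2f,
\end{equation}
since the partial sums $\chi_0(4^{-J}\cL)f$ are convolutions of $f$ with an approximate
identity. For $1\le p,q\le\infty$, the space $B=B^s_{p,q}(G)$ is defined by the norm
$$
\|f\|_B=\|f\|_p+\big\|(2^{js}\|\Delta_jf\|_p)_{j\ge1}\big\|_{\ell^q}.
$$

\subsection{The generic spectrum}

\begin{thm}\label{th:carnot}
For every Carnot group $G$, all $1\le p,q\le\infty$ and $s>Q/p$, Theorems \ref{th:upper} and
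\ref{th:generic} hold in $B^s_{p,q}(G)$.
\end{thm}

\begin{proof}
The function $\Psi$ is localized and orthogonal to polynomials. Sections
\ref{sec:pointwise}--\ref{sec:generic} thus apply word for word once (P1)--(P3) are checked.

\smallskip
\emph{Properties {\rm(P1)} and {\rm(P2)}.} We cut \eqref{eq:LP} into pieces, in the manner of
Frazier and Jawerth \cite{FJ}. The function $f^\flat=\chi_0(\cL)f$ is smooth and bounded. With
$u_j(z)=\Delta_jf(2^{-j}\circ z)$, we have
$$
f_j(x):=\Delta_j^2f(x)=\int u_j(z)\,\Psi\big(z^{-1}(2^j\circ x)\big)\,dz .
$$
Partition $G$ into Borel sets $W_k\subset\cB(k,1)$, $k\in\cZ$. Then $f_j$ has the required
form, with
$$
c_{j,k}=\int_{W_k}|u_j|,\qquad
\Phi^{j,k}(y)=\frac1{c_{j,k}}\int_{W_k}u_j(z)\Psi(z^{-1}ky)\,dz
$$
and $\Phi^{j,k}=0$ if $c_{j,k}=0$. This family is localized because $\|z^{-1}k\|<1$ on $W_k$.
By H\"older's inequality,
$$
\|(c_{j,k})_k\|_{\ell^p}\le C\|u_j\|_p=C2^{jQ/p}\|\Delta_jf\|_p=O(2^{-j\sigma}).
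$$
In particular, $\sum f_j$ converges uniformly, and we identify $f$ with its bounded continuous
representative. The forms $d_{j,k}$ are continuous on $L^p$, hence on $B$.

\smallskip
\emph{Property {\rm(P3)}.} Let $b=A/\|\Psi\|_2^2$ and $g=b\sum_{k\in S}\eta_k\Psi_{j,k}$ with
$\eta_k=\pm1$. We have $\|g\|_\infty\le Cb$ by \eqref{eq:sum} and
$\|g\|_1\le Cb\,2^{-jQ}\#S$, hence $\|g\|_p\le Cb\,(2^{-jQ}\#S)^{1/p}$. As $g$ is a combination
of left translates of the kernel of $\Delta_j$, we have $\Delta_ig=0$ for $|i-j|\ge2$. The
$\Delta_i$ are uniformly bounded on $L^p$, so whatever the signs,
$$
\|g\|_B\le C2^{js}\|g\|_p\le CA\,2^{j\sigma}(\#S)^{1/p}.
$$
The $\Psi_{j,k}$ need not be orthogonal, so we choose the signs as in Bang's solution of the
plank problem \cite{Bang} (see \cite{Nazarov} for an earlier use of it to produce large
coefficients). Take signs which maximize $\int(2fg+g^2)$. Reversing $\eta_k$ changes this
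quantity by
$$
-4b\,\eta_k\int(f+g)\Psi_{j,k}+4b^2\int\Psi_{j,k}^2
=4b\,2^{-jQ}\big(A-\eta_k\,d_{j,k}(f+g)\big).
$$
The change cannot be positive. Hence $|d_{j,k}(f+g)|\ge A$ for all $k\in S$.
\end{proof}

\begin{rk}
Theorem \ref{th:carnot} also holds for the homogeneous spaces of F\"uhr and Mayeli \cite{FM},
on which the last section of \cite{SV} relies. They consist of tempered distributions modulo
polynomials, with the norm $\|(2^{js}\|\Delta_jf\|_p)_{j\in\Z}\|_{\ell^q}$. Adding a polynomial
changes neither $h_f$ nor $d_{j,k}(f)$, and the proof applies to any representative $f$, with
two differences. The smooth function $f^\flat$ has polynomial growth instead of being bounded.
The continuity of $d_{j,k}$ follows from
$\int f\Psi_{j,k}=\sum_{|i-j|\le1}\int\Delta_if\,\Delta_i\Psi_{j,k}$ and H\"older's inequality.
\end{rk}

\end{document}
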